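\documentclass[12pt,a4paper]{article}

\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newcommand{\done}{\hfill$\Box$\bigskip}
\newcommand{\F}{\mathbb F}
\newcommand{\tfr}[1]{{\widehat{#1}}}
\def\Tr{{\rm Tr}}

\title{A Criterion for the Gold Spectrum,\\ with Applications to Binomial APN Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a criterion which forces a quadratic function to have the differential uniformity and the Fourier spectrum of a Gold function. We also show that every quadratic or plateaued function that stays APN over the quadratic extension of its field has the Gold spectrum. The two known infinite families of APN binomials satisfy the criterion. In degree $3k$ we find a necessary and sufficient condition for the Gold spectrum in a larger class, which contains the binomials and several later families, and we determine which components of the binomials are bent. In degree $4k$ we remove the coprimality condition on the exponent.
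\end{abstract}

\section{Introduction}

The differential uniformity and the Fourier spectrum of a function measure how well it withstands differential and linear cryptanalysis. They also govern the minimum distance and the weights of two dual binary codes \cite{CCZ}. In even dimension the first does not determine the second, even for quadratic functions.

Throughout, $\F$ is a finite field of characteristic 2, and $V=\F^r$ has $2^n$ elements and the usual dot product. The univariate case is $V=L=GF(2^n)$. We write $\Tr$ for the absolute trace of whichever field is being used. Exponents $2^i$ with $i<0$ denote inverse Frobenius maps.

\begin{definition}
A function $f:V\to V$ is {\bf differentially $\delta$-uniform} if $f(x+v)+f(x)=w$ has at most $\delta$ solutions for all $v\neq0$ and all $w$. When $\delta=2$ it is {\bf almost perfect nonlinear (APN)}.
\end{definition}

\begin{definition}
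The {\bf Fourier spectrum} $\Lambda_f$ is the set of values of
$$\tfr f(a,b)=\sum_{x\in V}(-1)^{\Tr(a\cdot x+b\cdot f(x))},\qquad a,b\in V,\ b\neq0.$$
For $d\mid n$, we say that $f$ has the {\bf Gold spectrum of index $d$} if
$$\Lambda_f\subseteq\begin{cases}\{0,\pm2^{(n+d)/2}\}& n/d \text{ odd},\\ \{0,\pm2^{n/2},\pm2^{n/2+d}\}& n/d\text{ even}.\end{cases}$$
The index is omitted when $d=1$.
\end{definition}

The component $\Tr(b\cdot f)$ is \emph{plateaued} if $|\tfr f(a,b)|$ takes only one nonzero value as $a$ varies, and \emph{bent} if it is always $2^{n/2}$.

Put $q=2^k$. We shall refer to the following quadratic families. The first two consist of the binomials
\begin{align*}
f_+(x)&=x^{2^s+1}+t^{q-1}x^{2^{-k}+2^{s+k}}, & j&=s+k,\\
f_-(x)&=x^{2^s+1}+t^{q-1}x^{2^{k}+2^{s-k}}, & j&=s-k,
\end{align*}
each with its associated integer $j$.

\begin{enumerate}
\item $f_\pm$ with $n=3k$, $(k,3)=(s,3k)=1$, $3\mid j$ and $t$ primitive (Budaghyan, Carlet, Leander \cite{BCL}).

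\item $f_\pm$ with $n=4k$, $(k,2)=(s,2k)=1$, $4\mid j$ and $t$ primitive \cite{BCL}.

\item The quadrinomials
$$tf_+(x)+\lambda t^{q+1}x^{2^{k+s}+2^s}+\mu x^{2^{-k}+1},$$
with $f_+$ from family (1), $\lambda,\mu\in GF(q)$ and $\lambda\mu\neq1$ (Bracken, Byrne, Markin, McGuire \cite{BBMM2}).

\item The functions $A(x)^{q+1}+\gamma x^{q+1}$ with $n=3k$, $(s,k)=1$ and $\gamma\in GF(q)^*$, where $A(x)=x^{2^{k+s}}+\nu x^{2^s}+x$ permutes $L$ and $\nu^{q^2+q+1}\neq1$ (Li, Zhou, Li, Qu \cite{LZLQ}).

\item The triprojective functions on $GF(q)^3$, which are differentially $2^d$-uniform with $d=(s,k)$ (G\"olo\u{g}lu, K\"olsch \cite{GK}; the formula is in Section 6).
\end{enumerate}

Bracken, Byrne, Markin and McGuire \cite{BBMM} proved that families (1) and (2) have the Gold spectrum. Bracken and Zha \cite{BZ} did the same for family (3), and Bracken, Tan and Tan \cite{BTT} treated binomials of degree $3k$ with $(s,3k)>1$. These proofs bound the kernel of a linearized polynomial by elimination, one family at a time.

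The strongest general result we know is due to K\"olsch, Kriepke and Kyureghyan \cite{KKK}: a plateaued APN function that is 3-to-1 on the nonzero vectors has the Gold spectrum, and there is a version for $(2^d+1)$-to-1 maps. It covers families (1) and (2) in even degree, and family (5) when $k/d$ is even. The scalar symmetry that makes these functions 3-to-1 is destroyed by the extra terms in families (3) and (4).

In this paper we prove the following.
\begin{itemize}
\item A criterion (Theorem \ref{crit}) that assumes no symmetry, and gives the differential uniformity and the spectrum together. Both theorems of \cite{BBMM} are special cases. So is the APN property of the binomials in even degree, which does not follow from their spectrum.
\item A quadratic or plateaued function that is APN over the quadratic extension of its field has the Gold spectrum (Theorem \ref{ext}).
\item A necessary and sufficient condition for the Gold spectrum in a class containing families (1), (3), (4) and (5) (Theorem \ref{three}). To our knowledge the spectrum of family (4) in even degree is new. For the binomials every condition on $s$ and $t$ is replaced by a single residue condition (Corollary \ref{bin3}), and the bent components are found explicitly (Theorem \ref{bent}).
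\item An extension of family (2) to arbitrary $(s,k)$ (Corollary \ref{bin4}).
\end{itemize}

Section 2 collects facts about quadratic functions and their codes, and Section 3 proves the two general theorems. Sections 4 and 5 deal with degrees $3k$ and $4k$. Section 6 treats the other families, and Section 7 says what remains open.

\section{Preliminaries on Quadratic Functions and Codes}

A function $f:V\to V$ with $f(0)=0$ is \emph{quadratic} if its polarization
$$\beta(x,y)=f(x+y)+f(x)+f(y)$$
is biadditive. The \emph{radical} of the component $b$ is
$$R_b=\{v\in V:\Tr(b\cdot\beta(v,y))=0\text{ for all }y\in V\}.$$
Squaring the Fourier transform gives
$$\tfr f(a,b)^2=2^n\sum_{v\in R_b}(-1)^{\Tr(a\cdot v+b\cdot f(v))},$$
and the exponent is additive on $R_b$. Hence $\tfr f(a,b)^2=2^n|R_b|$ for exactly $S=2^n/|R_b|$ values of $a$, and $\tfr f(a,b)=0$ for the others. Since $\sum_a\tfr f(a,b)=2^n$, the positive value occurs $(S+\sqrt S)/2$ times and the negative value $(S-\sqrt S)/2$ times.

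The binary code $C_f$ consists of the words $(\Tr(a\cdot x+b\cdot f(x)))_{x\neq0}$. Such a word has weight $(2^n-\tfr f(a,b))/2$ when $b\ne0$. So the sizes of the radicals determine the spectrum with its multiplicities, and the weight distribution of $C_f$.

Suppose that $\beta$ is bilinear over a subfield $E=GF(2^d)$ of $\F$. Then $R_b$ is the radical of the alternating $E$-bilinear form $\Tr_{\F/E}(b\cdot\beta(x,y))$. It is therefore an $E$-subspace, and
\begin{equation}\label{parity}
\dim_ER_b\equiv n/d\pmod2.
\end{equation}

\section{A Criterion for the Gold Spectrum}

The idea is to put on each radical a quadratic form with no nontrivial zero. It is a quadratic analogue of the usual proof that a quadratic APN permutation is almost bent, in which $\Tr(b\cdot f)$ is a \emph{linear} form on $R_b$ with no nontrivial zero (compare \cite{BF}). Quadratic forms on such kernels also occur, for a different purpose, in the work of van der Geer and van der Vlugt \cite{GV}.

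\begin{theorem}\label{crit}
Let $f:V\to V$ be quadratic, with polarization bilinear over $E=GF(2^d)$. Suppose that each $R_b$ carries a quadratic form $Q_b:R_b\to E$ over $E$ such that
\begin{enumerate}
\item[(a)] $Q_{b+c}(v)=Q_b(v)+Q_c(v)$ for all $v\in R_b\cap R_c$;
\item[(b)] $Q_b(v)\neq0$ whenever $b\neq0$ and $0\neq v\in R_b$.
\end{enumerate}
Then $f$ is differentially $2^d$-uniform and has the Gold spectrum of index $d$. More precisely, if $n/d$ is odd then $|R_b|=2^d$ for all $b\neq0$. If $n/d$ is even then $|R_b|=2^{2d}$ for exactly $(2^n-1)/(2^d+1)$ nonzero $b$, and the other nonzero components are bent.
\end{theorem}

\pf
Fix $v\neq0$ and let $A_v=\{b:v\in R_b\}$. This is the annihilator of $\beta(v,V)$, so $|A_v|=|\ker\beta(v,\cdot)|$. The kernel contains $Ev$, so $|A_v|\geq2^d$. By (a) and (b), the map $b\mapsto Q_b(v)$ is an injective homomorphism from $A_v$ to $E$. Thus $|A_v|=2^d$ and the kernel is $Ev$, which gives the differential uniformity.

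By the Chevalley--Warning theorem, a quadratic form in three or more variables over a finite field has a nontrivial zero. So (b) gives $\dim_ER_b\leq2$ for $b\neq0$. By (\ref{parity}) this dimension is 1 when $n/d$ is odd, and 0 or 2 when $n/d$ is even. Counting the pairs of nonzero vectors $v,b$ with $v\in R_b$ gives
$$\sum_{b\neq0}(|R_b|-1)=(2^n-1)(2^d-1),$$
and this determines the number of radicals of dimension 2. The spectrum now follows from Section 2.
\done

The forms $Q_b$ will usually come from the next lemma. Recall that an additive map $T$ is \emph{$\sigma$-semilinear} if $T(\gamma x)=\gamma^\sigma T(x)$ for all scalars $\gamma$.

\begin{lemma}\label{ses}
Let $U$ be a vector space over a finite field $M$ of characteristic 2, and let $\sigma$ be an automorphism of $M$ with fixed field $E$. Let $h:U\times U\to M$ be linear in the first argument and $\sigma$-semilinear in the second, and let $\omega:U\times U\to M$ be alternating and $M$-bilinear. Then $v$ lies in the radical $R$ of
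$$\Tr\big(h(x,y)+h(y,x)+\omega(x,y)\big)$$
if and only if
\begin{equation}\label{rad}
h(v,y)=\big(h(y,v)+\omega(v,y)\big)^\sigma\quad\text{for all }y\in U.
\end{equation}
Moreover, $v\mapsto h(v,v)$ is a quadratic form $R\to E$ over $E$.
\end{lemma}

\pf
At the pair $(v,\gamma y)$ the form takes the value
$$\Tr\Big(\gamma^\sigma\big[h(v,y)+(h(y,v)+\omega(v,y))^\sigma\big]\Big).$$
This vanishes for all $\gamma\in M$ exactly when the bracket is zero. Putting $y=v$ in (\ref{rad}) shows that $h(v,v)\in E$. As $h$ is $E$-bilinear, the last claim follows.
\done

For example, the Gold function $x^{2^d+1}$ on $L$ satisfies Theorem \ref{crit} with $h(x,y)=bxy^{2^d}$ and $\omega=0$. So for every function covered by the theorem, $C_f$ has the same weight distribution as the Gold code. When $n/d\geq3$, all the values listed in Definition 2 occur.

We now turn to field extensions. Call a polynomial \emph{quadratic} if each of its monomials is a product of one or two factors of the form $x_i^{2^l}$. Identity (\ref{kol}) below, with its proof, is due to K\"olsch \cite{K}, who states it for the Dobbertin function. G\"olo\u{g}lu and K\"olsch \cite{GK} pass to quadratic extensions to find the differential uniformity of family (5). What we add is that such an extension forces the Gold spectrum in general.

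\begin{theorem}\label{ext}
Let $r$ polynomials in $r$ variables over $GF(q)$ define the function $f$ on $V=GF(q)^r$ and the function $g$ on $GF(q^2)^r$.
\begin{enumerate}
\item[(i)] If $g$ is APN, and its components $\Tr(b\cdot g)$ with $0\ne b\in V$ are plateaued, then $f$ has the Gold spectrum.
\item[(ii)] Suppose that the polynomials are quadratic, and that the polarization of $g$ is bilinear over $E=GF(2^d)\subseteq GF(q)$. If $g$ is differentially $2^d$-uniform, then $f$ has the Gold spectrum of index $d$.
\end{enumerate}
\end{theorem}

\pf
Write $N=2^n=q^r$, and let $\bar x$ be obtained from $x$ by raising each coordinate to the power $q$.

(i) Consider the two-element subsets $\{x,x'\}$ of $GF(q^2)^r$ that are stable under conjugation. There are $(N^2-N)/2$ inside $V$, and $(N^2-N)/2$ of the form $\{x,\bar x\}$. The map
$$\{x,x'\}\mapsto(x+x',\,g(x)+g(x'))$$
sends them into $(V\setminus\{0\})\times V$. It is injective because $g$ is APN, so it is bijective.

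Let $a,b\in V$ with $b\neq0$. The character $(u,w)\mapsto(-1)^{\Tr(a\cdot u+b\cdot w)}$ sums to zero over $(V\setminus\{0\})\times V$. Subsets of the first kind contribute $(\tfr f(a,b)^2-N)/2$. By transitivity of the trace, those of the second kind contribute $(\tfr g(a,b)-N)/2$. Hence
\begin{equation}\label{kol}
\tfr f(a,b)^2+\tfr g(a,b)=2N.
\end{equation}
By Parseval's identity, the nonzero Fourier values of a plateaued function in $2n$ variables are $\pm2^iN$ for some $i\geq0$. So $\tfr f(a,b)^2/N$ is a nonnegative integer of the form $2$ or $2\pm2^i$.

If $n$ is even, this integer is a square. Since $2+2^i\equiv2\pmod4$ for $i\geq2$, it is 0, 1 or 4, as required.

If $n$ is odd, this integer is twice a square, so $2N$ divides $\tfr f(a,b)^2$. As $f$ is APN, we have $\sum\tfr f(a,b)^4=2N^3(N-1)$ by \cite{CV}, the sum being over all $a$ and all $b\neq0$. Together with Parseval's identity this gives
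$$\sum\tfr f(a,b)^2\big(\tfr f(a,b)^2-2N\big)=0.$$
No term is negative, so every term is zero.

(ii) Let $\beta$ be the polarization of $g$, and choose $\theta\in GF(q^2)$ with $\theta^q=\theta+1$. For $v\in V$ put $Q(v)=\beta(v,\theta v)$. Its conjugate is $\beta(v,\theta v+v)=Q(v)$, so $Q(v)\in V$. The maps
$$Q_b(v)=\Tr_{GF(q)/E}(b\cdot Q(v))$$
are quadratic forms over $E$ and are additive in $b$.

Let $b\neq0$ and $0\neq v\in R_b$. The kernel of $\beta(v,\cdot)$ on $GF(q^2)^r$ is $Ev$. Hence $\beta(v,V)$ is an $E$-hyperplane of $V$, namely the one annihilated by $b$. If $Q_b(v)=0$, then $Q(v)=\beta(v,z)$ for some $z\in V$. Then $\theta v+z$ lies in the kernel but not in $V$, a contradiction. So Theorem \ref{crit} applies.
\done

In particular, a quadratic APN function without the Gold spectrum cannot stay APN over any extension of even degree, however it is written by quadratic polynomials.

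\section{Family (1), and Functions over $GF(2^{3k})$}

Let $K=GF(q)$ and $B(x,y)=x^qy+xy^q$. Over any extension $L$ of $K$, direct expansion gives
\begin{equation}\label{shift}
\begin{aligned}
B(x,Tx)&=(tf_+(x))^q&&\text{for }Tx=t^qx^{2^{s+k}},\\
B(x,Tx)&=t^{-q}f_-(x)&&\text{for }Tx=t^{-1}x^{2^{s-k}}.
\end{aligned}
\end{equation}
Invertible additive maps on the output change neither the spectrum nor the differential uniformity. So we may replace $f_\pm$ by $B(x,Tx)$, where $Tx=cx^{2^j}$ and $c$ is $t^q$ or $t^{-1}$. Functions of the shape $B(x,Tx)$ are the isotopic shifts of $x^{q+1}$ studied in \cite{BCCCV}.

In the rest of this section $L=GF(q^3)$, $\sigma=2^s$, $d=(s,k)$ and $E=GF(2^d)$. A $\sigma$-semilinear map of the $K$-space $L$ is \emph{irreducible} if it maps no line or plane into itself. Such a map is bijective, and $v,Tv,T^2v$ is a basis for every $v\neq0$. We write
$$[x,y,z]=\Tr_{L/K}\big(x^{q^2}B(y,z)\big).$$
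This is the Moore determinant of $x,y,z$. It is $K$-trilinear and symmetric, and it vanishes exactly when $x,y,z$ are dependent over $K$.

\begin{theorem}\label{three}
Let $T:L\to L$ be $\sigma$-semilinear over $K$, let $\lambda,\mu\in K$, and let
$$f(x)=B(x,Tx)+\lambda(Tx)^{q+1}+\mu x^{q+1}.$$
If $T$ is irreducible and $\lambda\mu\neq1$, then $f$ is differentially $2^d$-uniform and has the Gold spectrum of index $d$. Otherwise $|\tfr f(a,b)|\geq2^{2k}$ for some $a$ and some $b\neq0$.

In particular, when $k>2d$ the function $f$ has the Gold spectrum of index $d$ if and only if $T$ is irreducible and $\lambda\mu\neq1$.
\end{theorem}

\pf
The polarization of $f$ is
$$\beta(x,y)=B(x,Ty)+B(y,Tx)+\lambda B(Tx,Ty)+\mu B(x,y),$$
which is $E$-bilinear. We relabel the components additively, writing $R_b$ for the radical of $\Tr(b^{q^2}\beta)$. This form is as in Lemma \ref{ses}, with $M=K$ and
$$h(x,y)=[b,x,Ty],\qquad\omega(x,y)=\mu[b,x,y]+\big(\lambda[b,Tx,Ty]\big)^{1/\sigma}.$$
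So $v\in R_b$ if and only if
\begin{equation}\label{rad3}
[b,\,v+\lambda Tv,\,Ty]=[b,\,Tv+\mu v,\,y]^\sigma\quad\text{for all }y\in L.
\end{equation}
Also $Q_b(v)=[b,v,Tv]$ is a quadratic form $R_b\to E$, and it is additive in $b$.

Suppose that $T$ is irreducible and $\lambda\mu\neq1$. Let $0\neq v\in R_b$ with $Q_b(v)=0$. We must show that $b=0$. The vector $b$ lies in the plane $P=\langle v,Tv\rangle$, while $T^2v$ and $T^{-1}v$ do not.
\begin{itemize}
\item Put $y=Tv$ in (\ref{rad3}). The right side vanishes, so $[b,v+\lambda Tv,T^2v]=0$. Hence $b$ is a multiple of $v+\lambda Tv$.
\item Put $y=T^{-1}v$. The left side vanishes, so $[b,Tv+\mu v,T^{-1}v]=0$. Hence $b$ is a multiple of $Tv+\mu v$.
\end{itemize}
These two vectors are independent because $\lambda\mu\neq1$. So $b=0$, and Theorem \ref{crit} applies.

In the remaining cases we find $b\neq0$ with $|R_b|\geq q$. This gives a Fourier value of modulus at least $(q^3\cdot q)^{1/2}=2^{2k}$.
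\begin{enumerate}
\item[(i)] Let $\lambda\mu=1$. Then $Tv+\mu v=\mu(v+\lambda Tv)$. For any $b\neq0$, condition (\ref{rad3}) holds on the kernel of the additive map $L\to L/Kb$ induced by $1+\lambda T$. This kernel has at least $q$ elements.
\item[(ii)] Let $T$ preserve a line $Kb$. Then (\ref{rad3}) holds for all $v\in Kb$.
\item[(iii)] Let $T$ preserve a plane $P$, and take $0\neq b\in P$. For $v,y\in P$ both sides of (\ref{rad3}) vanish. Both sides are $\sigma$-semilinear in $y$, so a vector $v\in P$ lies in $R_b$ once (\ref{rad3}) holds for one fixed $y\notin P$. This is a single additive $K$-valued condition on $P$, so it has at least $q$ solutions.
\end{enumerate}
Finally, $2^{2k}>2^{n/2+d}$ when $k>2d$.
\done

\begin{corollary}\label{bin3}
Let $n=3k$, let $s$ be any integer and $t\in L^*$, and put $G=(2^j-1,\,q^2+q+1)$, with $j$ read modulo $n$. If $t$ is not a $G$-th power, then $f_\pm$ is differentially $2^d$-uniform and has the Gold spectrum of index $d$. When $k>2d$, this condition on $t$ is also necessary for that spectrum.
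\end{corollary}

\pf
Let $Tx=cx^{2^j}$ as in (\ref{shift}). The line $Kx$ is invariant exactly when $cx^{2^j-1}\in K$. Every plane is the kernel of $x\mapsto\Tr_{L/K}(ux)$ for some $u\neq0$, and
$$\Tr_{L/K}(u\,Tx)=\Tr_{L/K}\big((uc)^{2^{-j}}x\big)^{2^j}.$$
So this plane is invariant exactly when $uc\in Ku^{2^j}$. Thus $T$ is reducible if and only if $c\in K^*\cdot(L^*)^{2^j-1}$, which is the group of $G$-th powers. Finally, $c$ is a $G$-th power if and only if $t$ is.
\done

In family (1) we have $d=1$ and $7\mid G$, and $t$ is primitive. So the first theorem of \cite{BBMM} is a special case.

For the Gold function $x^3$, a component is bent exactly when its coefficient is not a cube. The binomials obey a rule of the same kind. Put
$$\Delta(b)=[b,Tb,T^2b]\in K.$$

\begin{theorem}\label{bent}
Let $T$ be irreducible, let $f(x)=B(x,Tx)$, and let $k/d$ be even. For $b\neq0$, the component $\Tr(b^{q^2}f)$ is bent if and only if $\Delta(b)$ is not a $(2^d+1)$-th power in $K$. Moreover, with $\varepsilon=(-1)^{n/(2d)}$,
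$$\tfr f(0,b^{q^2})=\begin{cases}-\varepsilon\,2^{n/2+d}&\text{if }\Delta(b)\text{ is a }(2^d+1)\text{-th power},\\ \varepsilon\,2^{n/2}&\text{otherwise}.\end{cases}$$
\end{theorem}

\pf
Put $u=T^{-2}b$ and write $Tb=p_0u+p_1Tu+p_2b$. Here $p_0\neq0$, since $Tu,b,Tb$ is a basis. Condition (\ref{rad3}) reads
$$[b,v,Ty]=[b,Tv,y]^\sigma.$$
At $y=b$ it says that $v\in\langle b,Tb\rangle$. At $y=Tu$ it says that $Tv\in\langle Tu,T^2u\rangle$, that is, $v\in\langle u,Tu\rangle$. These two planes meet in the line spanned by $v_0=p_0u+p_1Tu$.

Let $v=\gamma v_0$ with $\gamma\in K^*$. Then $b,Tu,v$ is a basis. So $v\in R_b$ if and only if the condition also holds at $y=v$, that is, if and only if $[b,v,Tv]\in E$. Since $Tv_0=p_0^\sigma Tu+p_1^\sigma b$, we have
$$[b,v,Tv]=(\gamma p_0)^{\sigma+1}\Delta(u).$$
Every element of $E$ is a square in $E$, and hence a $(\sigma+1)$-th power. So $R_b\neq0$ if and only if $\Delta(u)$ is a $(\sigma+1)$-th power.

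There is a $D\in K^*$ with $[Tx,Ty,Tz]=D[x,y,z]^\sigma$ for all $x,y,z$. Hence $\Delta(b)=D^{\sigma+1}\Delta(u)^{\sigma^2}$, and we may replace $\Delta(u)$ by $\Delta(b)$. As $k/d$ is even, $(\sigma+1,q-1)=2^d+1$. This proves the first claim.

The function $f$ is invariant under multiplication by the $(2^d+1)$-th roots of unity in $K$. So $\tfr f(0,b^{q^2})\equiv1\pmod{2^d+1}$. In particular this value is nonzero, so its modulus is $2^{n/2}$ or $2^{n/2+d}$ according to the first claim. The congruence $2^d\equiv-1$ then fixes the sign.
\done

When $d=1$, the functions with $T$ irreducible and $\lambda\mu\ne1$ are also examples for Theorem \ref{ext}. Write $f$ in a $K$-basis of $L$, taking $s$ odd by adding $k$ if necessary. The extension of $T$ to $GF(q^2)^3$ commutes with conjugation. If it preserved a line or a plane $U$, then $U+\bar U$ or $U\cap\bar U$, respectively, would descend to a proper nonzero invariant subspace over $K$. So the extension is irreducible. The proof of Theorem \ref{three} uses $B$ only through the determinant $[b,x,y]$, and so it shows that $f$ stays APN over $GF(q^2)$.

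\section{Family (2), and Functions over $GF(2^{4k})$}

Now let $L=GF(q^4)$, regarded as a plane over $M=GF(q^2)$. Let $\tau$ be an automorphism of $M$, and let $T:L\to L$ be $\tau$-semilinear over $M$. The form $\delta(x,y)=x^{q^2}y+xy^{q^2}$ is alternating and $M$-bilinear with values in $M$. So there is a $D\in M$ with
$$\delta(Tx,Ty)=D\,\delta(x,y)^\tau\quad\text{for all }x,y.$$
Let $\sigma$ be the automorphism $z\mapsto(z^q)^\tau$ of $M$.

\begin{theorem}\label{four}
Suppose that the fixed field $E=GF(2^d)$ of $\sigma$ lies in $K$, that $T$ preserves no $M$-line, and that $Dz^{\tau-1}\notin K$ for all $z\in M^*$. Then $f(x)=B(x,Tx)$ is differentially $2^d$-uniform, with Fourier spectrum $\{0,\pm2^{n/2},\pm2^{n/2+d}\}$.
\end{theorem}

\pf
Since $E\subseteq K$, the map $T$ is $E$-linear, and the polarization $B(x,Ty)+B(y,Tx)$ is $E$-bilinear. For $b\in L$ put
$$H(x,y)=\Tr_{L/M}\big((bx+b^qx^{q^2})\,y^q\big).$$
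This form is $M$-linear in $x$ and satisfies $H(y,x)=H(x,y)^q$, so $H(x,x)\in K$. It is additive in $b$. It is nonzero when $b\neq0$, because $bx+b^qx^{q^2}$ has degree less than $|L|$. Also $\Tr(bB(x,y))=\Tr(H(x,y))$, where the second trace is that of $M$.

Apply Lemma \ref{ses} with $h(x,y)=H(x,Ty)$ and $\omega=0$. Then $v\in R_b$ if and only if
\begin{equation}\label{rad4}
H(v,Ty)=H(y,Tv)^\sigma\quad\text{for all }y\in L,
\end{equation}
and $Q_b(v)=H(v,Tv)$ is a quadratic form $R_b\to E$, additive in $b$.

Let $0\neq v\in R_b$ with $H(v,Tv)=0$. The vectors $v,Tv$ form an $M$-basis, so we can write $T^2v=p_0v+p_1Tv$. Then
$$p_0\,\delta(v,Tv)=\delta(Tv,T^2v)=D\,\delta(v,Tv)^\tau,$$
so $p_0\notin K$ by hypothesis. Putting $y=Tv$ in (\ref{rad4}) gives
$$p_0^q\,H(v,v)=H(Tv,Tv)^\sigma.$$
Both $H(v,v)$ and $H(Tv,Tv)^\sigma$ lie in $K$, so both are zero. Thus $H$ vanishes on all pairs of basis vectors, and $b=0$. Theorem \ref{crit} applies, and $n/d$ is even.
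\done

\begin{corollary}\label{bin4}
Let $n=4k$ and $d=(s,k)$, and suppose that $4d\mid j$. If $t\in L^*$ is neither a $(2^d+1)$-th power nor a $(2^{2d}+1)$-th power, then $f_\pm$ is differentially $2^d$-uniform, with Fourier spectrum $\{0,\pm2^{n/2},\pm2^{n/2+d}\}$.
\end{corollary}

\pf
Take $Tx=cx^{2^j}$ as in (\ref{shift}). Then $\tau=2^j$, $\sigma=2^s$ on $M$, and $D=c^{q^2+1}$. Since $(j,k)=d$ and $4d\mid j$, both $k/d$ and $s/d$ are odd. So $(s,2k)=d$ and $E=GF(2^d)\subseteq K$.

The number $2^{2d}+1$ divides both $2^j-1$ and $q^2+1$. If $cx^{2^j-1}\in M^*$ for some $x$, then $c$ is a $(2^{2d}+1)$-th power, and so is $t$. Hence $T$ preserves no $M$-line.

The number $2^d+1$ divides both $2^j-1$ and $q+1$. If $Dz^{2^j-1}\in K$ for some $z\in M^*$, then $D$ is a $(2^d+1)$-th power in $M$. The norm $x\mapsto x^{q^2+1}$ sends a generator of $L^*$ to a generator of $M^*$, so $c$ and $t$ would be $(2^d+1)$-th powers in $L$. Hence Theorem \ref{four} applies.
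\done

The second theorem of \cite{BBMM} is the case where $d=1$ and $t$ is primitive.

\section{Families (3), (4) and (5), and Bivariate Functions}

\begin{corollary}
Families (3) and (4) have the Gold spectrum. Family (5) has the Gold spectrum of index $d$.
\end{corollary}

\pf
For family (3), take $Tx=t^qx^{2^{s+k}}$, which is irreducible by the proof of Corollary \ref{bin3}. The $q$-th power of the quadrinomial is the function of Theorem \ref{three}.

For family (4), take $Tx=x^{2^{k+s}}+\nu x^{2^s}$. It is bijective because $\nu^{q^2+q+1}\neq1$, and $A=T+1$. The function is that of Theorem \ref{three} with $\lambda=1$ and $\mu=1+\gamma\neq1$. If $T$ were reducible, it would induce a map $z\mapsto\eta z^\sigma$, with $\eta\neq0$, on a one-dimensional subspace or quotient. As $(s,k)=1$, this map has a nonzero fixed point. Then $A$ would not be a permutation.

Family (5) is given, for $1\le s<k$ and $\sigma=2^s$, by
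\begin{align*}
f(x,y,z)=(&x^{\sigma+1}+c_1y^\sigma z+c_2x^\sigma y+c_3x^\sigma z,\\
&c_1y^{\sigma+1}+z^\sigma x+c_2z^\sigma y+c_3x^\sigma y,\quad z^{\sigma+1}+x^\sigma y),
\end{align*}
where $c_1\neq0$ and $c_1X^{\sigma^2+\sigma+1}+c_2X^{\sigma+1}+c_3X+1$ has no root in $K$. Under this condition $f$ vanishes only at 0 and induces a bijection of the projective plane \cite{GK}. Expansion shows that $f$ is the cross product $w\times Tw$, where
$$w=(y,\,z,\,x+c_2y),\qquad Tw=(z^\sigma,\,x^\sigma,\,c_1y^\sigma+c_3x^\sigma).$$
The cross product and $B$ are both dual to a determinant form, so they agree up to invertible linear maps. An invariant line of $T$ would consist of zeros of $f$, and an invariant plane would be sent to a single projective point. So $T$ is irreducible.
\done

For family (3) this is the theorem of \cite{BZ}. For family (5) the case of even $k/d$ is in \cite{GK}, and the permutation case is left there as Problem 5.2. That case is the easier one here, and for $d=1$ it already follows from \cite{CCZ}. We make no claim about equivalences among the functions of Theorem \ref{three}.

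The criterion also covers the whole of a bivariate construction of Carlet \cite{C}. Particular families of this shape were treated in \cite{TQLT} and \cite{AKM}.

\begin{corollary}
Let $k\geq3$ and $\sigma=2^s$ with $(s,k)=1$. Let $P_1,\dots,P_4$ be additive maps of $K$, and put
$$G(x,y)=P_1(x^{\sigma+1})+P_2(x^\sigma y)+P_3(xy^\sigma)+P_4(y^{\sigma+1}).$$
If $f(x,y)=(xy,G(x,y))$ is APN on $K^2$, then it has the Gold spectrum.
\end{corollary}

\pf
Let $b=(b_1,b_2)$. Using the trace adjoints of the $P_i$, we can write $\Tr(b_2G(v))=\Tr(h(v,v))$, with $h$ as in Lemma \ref{ses} and additive in $b_2$. The term $b_1xy$ supplies $\omega$. Put $Q_b(v)=h(v,v)$.

Suppose that $0\neq v\in R_b$ and $h(v,v)=0$. Then $\Tr(b_2G(\gamma v))=0$ for all $\gamma\in K$. The first coordinate of $f(\gamma v)$ is additive in $\gamma$, so $\gamma\mapsto G(\gamma v)$ is APN on $K$. An APN function in dimension at least 3 has no affine nonzero component (see \cite[Section 2]{BK}), so $b_2=0$. Now $\Tr(b_1xy)$ has a nonzero radical, so $b_1=0$. Theorem \ref{crit} applies.
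\done

\section{Closing remarks and open problems}

Quadratic APN functions without the Gold spectrum exist in dimensions 6 and 8 (see \cite{BGKV}), but we know of no infinite family. Theorem \ref{ext} shows that such a family cannot contain a function together with its quadratic extension. It says nothing about polynomials that stay APN only over extensions of odd degree.\\

{\bf Open problem 1}: Suppose that a map given by quadratic polynomials is APN over $GF(q^m)$ for infinitely many $m$. Must it have the Gold spectrum over these fields?\\

Nor have we settled every quadratic APN binomial. Let $n$ be even and $f(x)=x^{2^s+1}+\alpha x^{2^l(2^u+1)}$. If $s$ and $u$ are both odd and $f$ is APN, then \cite{KKK} gives the Gold spectrum. If both are even, then $f$ is additive on $GF(4)$ and is not APN.\\

{\bf Open problem 2}: Can $f$ be APN with $\alpha\neq0$, $s$ odd, and $u$ even but not divisible by $n$? If so, what is its spectrum?

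\end{document}
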